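\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}

\title{Estimating the likelihood of arrest from reporting delays\\ when the rate of crime reporting is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Comparing arrest rates across groups or agencies requires knowing how many offenses never reach the police. The usual correction borrows reporting probabilities from a victimization survey, and it fails when reporting depends on variables that the survey lacks. We show that the delays between offenses and their reports can supply these probabilities. We assume that the delay $T$ follows a transformation model, $\PP(T\le t\mid X=x)=G\{H(t)+\varphi(x)\}$, in which $G$, $H$ and $\varphi$ are all unknown, and that only reported offenses are observed. For an analytic link $G$ and an index $\varphi$ with infinitely many values, we prove that the reporting probability is identified up to a single constant if and only if $G$ is not a generalized logistic curve. Three index values suffice when the tail of $G$ does not oscillate, and two never do. Ratios of arrest probabilities can then be computed without a survey, and one survey figure fixes their level. We also give a rank-based estimator that is Lipschitz in the estimated delay distributions and $\sqrt n$-asymptotically normal for discrete covariates, together with finite-sample confidence sets.
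\end{abstract}

\section{Introduction}

Whether one group of offenders is arrested more often than another depends on a number that police records do not contain: how many offenses each group committed. Many offenses go unreported, and the unreported share varies across places and victims. \citet{fogliato2023} address this by fitting a model of reporting to the National Crime Victimization Survey (NCVS) and transferring it to records from the National Incident Based Reporting System (NIBRS). The transfer is valid if reporting depends only on characteristics measured by the survey, and depends on them in the same way in both sources. Those authors flag this as a concern, because reporting differs across neighborhoods and the public survey has little geographic detail. A more flexible regression cannot remove the difficulty, since the relevant variables are absent from the survey.

We ask whether the records themselves can reveal the reporting probability, as a function of every variable they contain, including the agency. The extra information we use is the time between the offense and its report. Suppose that crime characteristics shift this time on some latent scale, so that the forces that slow reporting down also prevent it. We leave the scale, the size of the shifts and the distribution of the latent noise unspecified. Proportional hazards, proportional odds, accelerated failure time and mixed proportional hazards models are all of this form.

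Our main result, Theorem~\ref{thm:id}, determines for which analytic links this structure identifies the reporting probability up to a constant factor. The answer is all of them except one explicit family, the generalized logistic or Richards curves. The rival explanations that the theorem excludes may have any continuous, strictly increasing link. Under a tail condition met by the standard links, three strata are enough. We show by example that neither the number three nor the tail condition can be dispensed with.

The idea is to plot the recorded delay distribution of one stratum against that of a reference stratum. Once this curve is multiplied by the correct ratio of reporting probabilities, it becomes a translation on the latent scale. Translations commute, so the correct ratios solve an equation that involves only observable curves. The main work is to prove that this equation has no other solution. The same equation yields an estimator that never has to estimate $G$ or $H$ (Theorems~\ref{thm:stable} and~\ref{thm:inference}).

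These results replace the assumption that the survey can be transferred with a different assumption, which may also fail. The paper is theoretical and contains no data analysis.

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:data} describes the data that are needed. Section~\ref{sec:methods} sets out the model and the estimator, and Section~\ref{sec:results} states the results. Sections~\ref{sec:limitations} and~\ref{sec:discussion} cover limitations and open directions. Counterexamples and proofs are in the Appendix.

\section{Related work}\label{sec:related}

Correcting arrest rates with victimization surveys goes back to \citet{blumstein1979}. \citet{fogliato2023} made the correction depend on incident characteristics, and we keep their estimating equation for the likelihood of arrest. The idea of using delays to separate crime reporting from crime incidence is due to \citet{gauthier}, who proposes a two-way fixed effects model and applies it to sex offenses. \citet{klemmer2021} study spatial variation in such delays. \citet{liu2024} learn reporting rates from a different feature of the records, namely duplicate reports.

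Recorded delays are right-truncated data \citep{lagakos1988,kalbfleisch1991}. Without covariates, such data say nothing about the truncated mass. \citet{finkelstein1993} estimate this mass under proportional hazards, where it is identified if the covariates have an effect. In our notation, they take $G$ as known. Nonparametric truncated regression \citep{lewbel2002,chen2010} allows unknown $G$ and $\varphi$ but takes $H$ as known. \citet{abrevaya1999} estimates the coefficients of a linear index, up to scale, in a truncated transformation model.

Identification with both $G$ and $H$ unknown has been studied extensively for untruncated data \citep{elbers1982,heckman1984,ridder1990,horowitz1996,chiappori2015}. That literature starts from the observed function $G\{H(t)+\varphi(x)\}$. Under truncation this function is seen only after division by an unknown function of $x$, and the divisor is our target. We know of no earlier result that recovers it with $G$, $H$ and $\varphi$ all unknown.

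Several of our tools are classical. The commutation identity is a form of the Thomsen condition of additive measurement \citep{krantz1971}. Lemma~\ref{lem:three} is a sign-change argument for Chebyshev systems \citep{karlin1966}. The counterexamples use the functional equations of Abel and Koenigs, and the analysis of the estimator follows the minimum distance argument of \citet{pakes1989}.

\section{Data}\label{sec:data}

Each record must contain the characteristics of the offense, whether it led to an arrest, and the times at which it occurred and was reported. The national NIBRS files do not carry both times. Some police departments do release both, and these are the data used by \citet{gauthier} and \citet{klemmer2021}.

No survey is needed for relative comparisons. For absolute levels we use a single survey estimate: the reporting rate in some subpopulation that can also be recognized in the records. The survey need not measure any other covariate.

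\section{Methods}\label{sec:methods}

\subsection{Setup}\label{sec:setup}

An offense has characteristics $X\in\cX$, a reporting delay $T\in[0,\infty]$ and an arrest indicator $A$. Offenses that are never reported have $T=\infty$. Fix a deadline $\tau<\infty$, let $R=1\{T\le\tau\}$, and set $A=0$ when $R=0$. The records are $n$ independent draws of $(X,T,A)$ given $R=1$. Write
\[
\pi(x)=\PP(R=1\mid X=x),\qquad \alpha(x)=\PP(A=1\mid X=x,R=1).
\]
The likelihood of arrest is $q(x)=\pi(x)\alpha(x)$, and only $\alpha$ is directly observable. We use the following assumptions.

\begin{enumerate}[label=\textbf{A.\arabic*},ref=A.\arabic*]
\item\label{a:model} For $0<t\le\tau$ and $x\in\cX$,
\[
\PP(T\le t\mid X=x)=G\{H(t)+\varphi(x)\}.
\]
Here $G:\RR\to(0,1)$ is continuous and strictly increasing with $G(-\infty)=0$, the function $\varphi$ is bounded, and $H$ is an increasing bijection from $(0,\tau]$ onto $(h,0]$ for some $h\in[-\infty,0)$.
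\item\label{a:smooth} $G$ is real-analytic and $G'>0$.
\item\label{a:atom} There are no immediate reports: $h=-\infty$.
\end{enumerate}

We call a triple $(G,H,\varphi)$ satisfying \ref{a:model} a \emph{delay model}. It describes a victim who reports once $H(t)+\varphi(x)$ passes a private threshold with distribution function $G$. Since $\pi(x)=G\{\varphi(x)\}$, the reporting probability can be any function bounded away from $0$ and $1$.

Two relaxations come at no cost. First, reports made after $\tau$ may follow any law. If they are recorded, the probability of ever reporting is $\pi(x)/\PP(T\le\tau\mid X=x,T<\infty)$, and the denominator is observable. Second, the results can be applied separately within the cells of a coarser covariate such as offense type, with a different $G$ and $H$ in each cell and one unknown constant per cell.

The recorded delays have distribution functions
\[
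F_x(t)=\PP(T\le t\mid X=x,R=1)=\frac{G\{H(t)+\varphi(x)\}}{G\{\varphi(x)\}} .
\]
Two delay models are \emph{equivalent} if they give the same $F_x$ for every $x$. The records cannot distinguish them, because the law of $X$ and the arrest mechanism are unrestricted. We say that $\pi$ is \emph{identified up to scale} if $\tilde\pi/\pi$ is constant for every equivalent delay model $(\tilde G,\tilde H,\tilde\varphi)$. The equivalent model is not required to satisfy \ref{a:smooth}. In this class the constant cannot be learned: for any $0<c<1/\sup\pi$, we may replace $G$ by $cG$ on $(-\infty,\sup\varphi]$.

\subsection{An identity satisfied by the recorded delays}

Choose a reference point $x_0$, and write $\pi_0=\pi(x_0)$ and $u_*=F_{x_0}(0)$. Define
\[
\rho(x)=\pi(x)/\pi_0,\qquad a(x)=\varphi(x)-\varphi(x_0),\qquad U_x=F_x\circ F_{x_0}^{-1}\ \text{ on }(u_*,1].
\]
The curve $U_x$ is observable. Every $u\in(u_*,1]$ can be written as $u=G(s)/\pi_0$ with $s\in(\varphi(x_0)+h,\varphi(x_0)]$, and then
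\begin{equation}\label{eq:shift}
\rho(x)\,U_x(u)=G\{s+a(x)\}/\pi_0 .
\end{equation}
Thus $\rho(x)U_x$ acts on $s$ as a translation. Choose a second point $x_1$ and put
\begin{equation}\label{eq:D}
D_x(u;r,r')=r\,U_{x_1}\{r'U_x(u)\}-r'\,U_x\{r\,U_{x_1}(u)\}.
\end{equation}
At $(r,r')=(\rho(x_1),\rho(x))$, both terms equal $G\{s+a(x_1)+a(x)\}/\pi_0$. Every delay model therefore satisfies
\begin{equation}\label{eq:identity}
D_x\{u;\rho(x_1),\rho(x)\}=0
\end{equation}
whenever $u$, $\rho(x_1)U_{x_1}(u)$ and $\rho(x)U_x(u)$ lie in $(u_*,1]$.

\subsection{Estimating the rates of reporting and arrest}

Let $\hat F_x$ be distribution functions on $[0,\tau]$ that estimate $F_x$. Put $\hat U_x=\hat F_x\circ\hat F_{x_0}^{-1}$, where the inverse is the quantile function, and set $\hat U_x(u)=1$ for $u>1$. Let $\hat D_x$ be the corresponding version of \eqref{eq:D}. The analyst chooses a third point $x_2$, a bound $K>1$ and a nondegenerate compact interval $\cI$ such that the following holds.

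\begin{enumerate}[label=\textbf{A.\arabic*},ref=A.\arabic*,start=4]
\item\label{a:window} For some $\eta>0$ and all $x\in\cX$, $u\in\cI$ and $r\in[1/K,K]$, we have $1/K+\eta\le\rho(x)\le K-\eta$, and both $u$ and $rU_x(u)$ lie in $[u_*+\eta,1-\eta]$.
\end{enumerate}

Under \ref{a:atom}, this is met by taking $K$ large and then $\cI$ close to zero. The estimation results require \ref{a:window} but not \ref{a:atom}.

Algorithm~\ref{alg} gives the procedure. The norm is that of $L^2(\cI)$, and each minimum needs to be attained only up to an additive error $\zeta$. The set $B\subset\cX$ is the subpopulation for which a survey provides an estimate $\hat\pi_B$ of $\pi_B=\PP(R=1\mid X\in B)$. The third step rests on the relation $1/\pi_B=\EE[1/\pi(X)\mid X\in B,R=1]$. The fourth step is that of \citet{fogliato2023}, with $q(x;\theta)=1/(1+e^{-\theta^Tx})$.

\begin{algorithm}[ht]
\caption{Estimation from recorded delays}\label{alg}
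\begin{algorithmic}[1]
\State $(\hat\rho_1,\hat\rho_2)\gets$ minimize $\|\hat D_{x_2}(\cdot\,;r,r')\|$ over $(r,r')\in[1/K,K]^2$
\State $\hat\rho(x)\gets$ minimize $\|\hat D_x(\cdot\,;\hat\rho_1,r')\|$ over $r'\in[1/K,K]$, for each $x$
\State $\hat\pi(x)\gets\hat\pi_B\,\hat\rho(x)\times\{\text{average of }1/\hat\rho(X_i)\text{ over records with }X_i\in B\}$
\State $\hat\theta\gets$ solve $\sum_{i=1}^n\{A_i-q(X_i;\theta)/\hat\pi(X_i)\}X_i=0$
\end{algorithmic}
\end{algorithm}

\section{Results}\label{sec:results}

\subsection{Identification of the reporting probability}

A \emph{Richards link} \citep{richards1959} has the form
\begin{equation}\label{eq:richards}
G(s)=c\,\{1+\nu e^{-(s-\mu)/\sigma}\}^{-1/\nu},\qquad 0<c\le1,\quad \mu\in\RR,\quad\sigma>0,\quad \nu\ge0 .
\end{equation}
The case $\nu=1$ is logistic, and the case $\nu=0$ is read as $c\exp\{-e^{-(s-\mu)/\sigma}\}$. For a link satisfying \ref{a:smooth}, define
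\[
w=G/G',\qquad W=w'w'''-(w'')^2 .
\]
The product $w'W$ vanishes identically exactly for Richards links (Lemma~\ref{lem:richards}). We call $G$ \emph{non-oscillating} if $w'W$ either vanishes identically or has no zero on some half-line $(-\infty,s_0)$.

The standard links are non-oscillating. For the probit link and for proportional hazards we have, respectively,
\[
w(s)=\int_0^\infty e^{sv-v^2/2}\,dv,\qquad w(s)=\sum_{k\ge0}\frac{e^{ks}}{(k+1)!},
\]
so $w'>0$, and $W>0$ by the Cauchy--Schwarz inequality. For Student links, $w$ is a meromorphic function of $1/s$ near $0$, so the zeros of $w'W$ cannot accumulate at $-\infty$.

\begin{theorem}\label{thm:id}
Assume \ref{a:model}--\ref{a:atom}.
\begin{enumerate}[label=(\roman*)]
\item If $\varphi$ takes infinitely many values, then $\pi$ is identified up to scale if and only if $G$ is not a Richards link.
\item The same equivalence holds if $\varphi$ takes at least three values and $G$ is non-oscillating.
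\item For every $G$, including Richards links, an equivalent model for which $\tilde\pi/\pi$ agrees at two points with different values of $\varphi$ has $\tilde\pi/\pi$ constant.
\end{enumerate}
\end{theorem}

When $\pi$ is identified up to scale, the records determine every ratio $q(x)/q(x')$. They also determine the distribution of $X$ among all offenses, which is the recorded distribution reweighted by $1/\pi$. Hence the racial composition of all offenses and the ratio of arrest rates between racial groups are identified without a survey. Part (iii) says that even for the exceptional links, knowing $\pi$ in two strata determines it everywhere.

The number of values of $\varphi$ can be read from the data, because $F_x=F_{x'}$ only if $\varphi(x)=\varphi(x')$ (Lemma~\ref{lem:richards}). Proposition~\ref{prop:sharp} shows that two values never suffice, and that three can fail for an oscillating link. Proposition~\ref{prop:atom} removes \ref{a:atom} when the covariates vary continuously.

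\subsection{Unobserved heterogeneity among victims}

In the mixed proportional hazards model,
\begin{equation}\label{eq:mph}
\PP(T>t\mid X=x,V)=\exp\{-V\Lambda(t)e^{\varphi(x)}\}.
\end{equation}
Here $\Lambda$ increases continuously and strictly from $\Lambda(0)=0$ to $\Lambda(\tau)=1$, and $\varphi$ is bounded. The propensity to report $V\ge0$ is unobserved, independent of $X$ and not almost surely zero. Victims with $V=0$ never report. The link is $G(s)=1-\EE\exp(-Ve^s)$, so \ref{a:model}--\ref{a:atom} hold automatically.

\begin{corollary}\label{cor:mph}
In model \eqref{eq:mph}, suppose either that $\EE V^2<\infty$ and $\varphi$ takes infinitely many values, or that $V$ has all moments and $\varphi$ takes at least three values. Then $\pi$ is identified up to scale if and only if the law of $V$ given $V>0$ is not exponential.
\end{corollary}

If every victim has some chance of reporting, even the constant is determined.

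\begin{corollary}\label{cor:level}
Let two equivalent models satisfy \ref{a:model}--\ref{a:atom}, with $G(\infty)=\tilde G(\infty)=1$. If $\varphi$ is not constant and $\pi$ is identified up to scale, then $\tilde\pi=\pi$.
\end{corollary}

We do not use Corollary~\ref{cor:level} for estimation, because the level is unstable. Multiplying $V$ by a tiny number with probability $1-c$ moves $\pi$ almost to $c\pi$ and hardly changes $F_x$. The next result shows that the ratios have no such defect.

\subsection{Stability and inference}

\begin{theorem}\label{thm:stable}
Assume \ref{a:model}, \ref{a:smooth} and \ref{a:window}. Let $G$ be non-oscillating and not a Richards link, and let $\varphi(x_0),\varphi(x_1),\varphi(x_2)$ be distinct. Then, for any distribution functions $\hat F_x$,
\[
\sup_x|\hat\rho(x)-\rho(x)|\le C\Big(\sup_x\|\hat F_x-F_x\|_\infty+\zeta\Big).
\]
The constant $C$ depends only on $G$, $h$, $\sup|\varphi|$, the three index values and the constants in \ref{a:window}.

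If $\hat\rho_1\in[1/K,K]$ is supplied externally and $\varphi(x_1)\ne\varphi(x_0)$, the bound holds for every link satisfying \ref{a:smooth}, with $|\hat\rho_1-\rho(x_1)|$ added inside the parentheses.
\end{theorem}

Thus $\hat\rho$ inherits the rate of any estimator of the conditional delay distribution, whether the covariates are discrete or continuous. The constant does not grow with the number of strata. The bound also covers misspecification: delay distributions within $\varepsilon$ of the model move $\hat\rho$ by at most a multiple of $\varepsilon$.

Now let $\cX$ consist of $J$ strata, each with positive probability among the records. Let $n_x$ be the number of records in stratum $x$ and $\hat F_x$ their empirical distribution function, and take $\zeta=1/n$. For $\beta\in(0,1)$, put $\varepsilon_x=\{\log(2J/\beta)/(2n_x)\}^{1/2}$. Let $\mathcal C$ be the set of vectors $\tilde\rho\in[1/K,K]^J$ that arise from delay models with $\|\tilde F_x-\hat F_x\|_\infty\le\varepsilon_x$ for all $x$.

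\begin{theorem}\label{thm:inference}
\begin{enumerate}[label=(\roman*)]
\item For every delay model with $\rho\in[1/K,K]^J$ and every $n$, we have $\PP(\rho\in\mathcal C)\ge1-\beta$. Under the conditions of the first part of Theorem~\ref{thm:stable}, with probability at least $1-\beta$ the set $\mathcal C$ both contains $\rho$ and has diameter at most $C\max_x\varepsilon_x$ in the maximum norm.
\item Under the same conditions, $\sqrt n(\hat\rho-\rho)$ converges to a centered normal vector.
\item Suppose also that $B$ is nonempty, that $\hat\pi_B$ is independent of the records, and that $\sqrt n(\hat\pi_B-\pi_B)$ has a centered normal limit. Suppose that $\EE[XX^T]$ is nonsingular and that $\theta_0$ solves $\EE[\{A-q(X;\theta)\}X]=0$. Then $\sqrt n(\hat\pi-\pi,\hat\theta-\theta_0)$ converges to a centered normal vector.
\end{enumerate}
\end{theorem}

The normal limits may be singular. The coverage statement in (i) remains valid for Richards links, where no estimator of $\rho$ is consistent.

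\section{Limitations}\label{sec:limitations}

Assumption~\ref{a:model} ties how quickly offenses are reported to whether they are reported. The identity \eqref{eq:identity} gives it testable implications, but one kind of violation is invisible. If an additional share of offenses is lost regardless of delay, and this share varies with $x$, then the recorded delays are unchanged and $\hat\rho$ is biased. Loss that depends only on surveyed characteristics can be handled by working within their cells, as in Section~\ref{sec:setup}. Loss that varies across agencies cannot.

The logistic link is among the exceptions, and the constant in Theorem~\ref{thm:stable} should be expected to be large near it. It should also be large when the three index values are close. We have not evaluated the sample sizes needed in practice, and we do not claim that the estimator is efficient.

Positive delays are taken to be measured exactly. Rounding to days and errors in the date of the offense would matter, especially for offenses that are nearly always reported at once. The sampling results also assume independent records.

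\section{Discussion}\label{sec:discussion}

Within a transformation model, the offenses that were reported reveal the relative sizes of the unreported populations, unless the link belongs to one explicit family. The role of a victimization survey then shrinks from supplying a regression function to supplying one number, or two in the exceptional case.

The results apply to truncated durations in general. For a study with delayed entry, which samples only durations $T\ge t_0$, they can be applied to $1/T$. Under mixed proportional hazards with $V>0$ and unbounded $\Lambda$, the link becomes $s\mapsto\EE\exp(-Ve^{-s})$. When $\EE V<\infty$, this has the form \eqref{eq:richards} exactly when $V$ is gamma distributed or constant. So, when the index takes infinitely many values, these are the only such frailty laws for which the relative probabilities of surviving to entry are not identified.

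Three questions remain. One is the efficiency bound for $\rho$ and its behavior near Richards links. Another is what can be learned from grouped delays. The third is whether identification survives when the covariates change the scale of $H$ as well as its location.

\appendix

\section{Additional results}

\begin{proposition}\label{prop:sharp}
\begin{enumerate}[label=(\roman*)]
\item Under \ref{a:model} and \ref{a:atom}, if $\varphi$ takes exactly two values, then $\pi$ is not identified up to scale.
\item There is a model satisfying \ref{a:model}--\ref{a:atom}, with three index values and a link that is not Richards, in which $\pi$ is not identified up to scale.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $\varphi(x_1)<\varphi(x_0)$ and any $r\in(0,\rho(x_1))$. By \eqref{eq:shift}, $M=rU_{x_1}$ is an increasing homeomorphism from $(0,1]$ onto $(0,r]$ with $M(u)<u$. Choose an increasing homeomorphism $L:[-1,0]\to[r,1]$ and extend it to $(-\infty,0]$ by $L(s-1)=M(L(s))$. Since $M$ has no fixed point in $(0,1]$, we have $L(-\infty)=0$.

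Let $\tilde G=\pi_0L$ on $(-\infty,0]$, extended to an admissible link on $\RR$. Let $\tilde H=L^{-1}\circ F_{x_0}$, and let $\tilde\varphi$ equal $0$ where $\varphi=\varphi(x_0)$ and $-1$ elsewhere. Then $\tilde F_{x_0}=F_{x_0}$ and $\tilde F_{x_1}=M(F_{x_0})/r=F_{x_1}$, while $\tilde\rho(x_1)=r$.

(ii) Let $P$ be analytic and nonconstant with period $1$, $P(0)=0$ and $|P'|<1/2$. The map $\Theta(y)=y/2+P(y)$ is an increasing analytic diffeomorphism of $\RR$ that contracts to $0$. Put $m=\Theta'(0)\in(0,1)$. Koenigs' linearization \citep[Section 8]{milnor2006}, extended by iteration, gives an increasing analytic diffeomorphism $L$ of $\RR$ with $L\circ\Theta=mL$.

Put $g(s)=L^{-1}(-m^s)$ and $G=e^g$. Then $G$ satisfies \ref{a:model} and \ref{a:smooth}, and $g(s+1)=\Theta(g(s))$. It is not a Richards link. Indeed, $w(s)/w(s+1)=\Theta'(g(s))$ has no limit as $s\to-\infty$, whereas this ratio converges for \eqref{eq:richards}.

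Take index values $0,1,2$ and any $H$ with $h=-\infty$. With $y=g(H(t))$, the three values of $\log\PP(T\le t\mid X)$ are $y$, $\Theta(y)$ and $\Theta(\Theta(y))$. Keep the same link, and define $b$ and $\tilde H$ by
\[
g(b)=g(0)-2,\qquad g(\tilde H+b)=g(H)-2 .
\]
Use the index values $b,b+1,b+2$. Since $\Theta(y+k)=\Theta(y)+k/2$ for integers $k$, the three log-probabilities change by the constants $-2$, $-1$ and $-1/2$. The models are therefore equivalent, and $\tilde\pi/\pi$ is not constant.
\end{proof}

\begin{proposition}\label{prop:atom}
Assume \ref{a:model} and \ref{a:smooth}, with any $h<0$, and let $G$ not be a Richards link. Let $\cX$ be a connected metric space, and let $\varphi$ be continuous and take at least three values on every nonempty open set. Then $\tilde\pi/\pi$ is constant for every equivalent model in which $\tilde\varphi$ is continuous.
\end{proposition}

The proof is in Section~\ref{app:id}.

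\section{Details and Proofs}

Except where an equivalent model is mentioned, $G$ is the true link and satisfies \ref{a:smooth}. We write $g=\log G$, so that $g'=1/w$, $g(-\infty)=-\infty$ and $g(\infty)\le0$.

\subsection{Uniqueness in the commutation identity}

\begin{lemma}\label{lem:richards}
The function $w$ is not periodic, and $F_x=F_{x'}$ implies $\varphi(x)=\varphi(x')$. Moreover, $w'W\equiv0$ if and only if $G$ is a Richards link.
\end{lemma}

\begin{proof}
We have $w>0$ and $\int_0^\infty ds/w=g(\infty)-g(0)<\infty$, so $w$ is not periodic. If $F_x=F_{x'}$, then $g(s+a)-g(s)$ is constant on an interval, where $a=\varphi(x')-\varphi(x)$. By analyticity $w(s+a)=w(s)$ on $\RR$, so $a=0$.

Suppose that $w'W\equiv0$. Since $w'\not\equiv0$, analyticity gives $W\equiv0$. On an interval where $w'\neq0$ we have $(w''/w')'=W/(w')^2=0$, so $w''=\lambda w'$ on $\RR$ for a constant $\lambda$. Thus $w$ is affine or equals $c_1+c_2e^{\lambda s}$. Positivity and the finite integral leave only the second form, with $c_1\ge0$ and $c_2,\lambda>0$. These are exactly the functions $w=\sigma\{\nu+e^{(s-\mu)/\sigma}\}$ produced by \eqref{eq:richards}, and they satisfy $W\equiv0$. Finally, $w$ determines $G$ up to the factor $c$.
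\end{proof}

\begin{lemma}\label{lem:three}
Let $\Omega$ be an open interval on which $w'W$ has no zero. Suppose that $y_1,y_2,y_3,z_1,z_2,z_3\in\Omega$ satisfy $\sum_if(y_i)=\sum_if(z_i)$ for $f(s)=s$, for $f=g$ and for $f=\log g'$. Then the two triples are equal up to order.
\end{lemma}

\begin{proof}
The differences $y_i-z_i$ sum to zero. Unless all of them vanish, we may exchange the triples if necessary so that exactly one is positive. Then there are closed intervals $I,I_1,I_2\subset\Omega$, with $I$ nondegenerate, such that $m=1_I-1_{I_1}-1_{I_2}$ satisfies
\[
\int mf'=\sum_if(y_i)-\sum_if(z_i)\qquad\text{for all }f\in C^1(\Omega).
\]
By hypothesis, $m$ is orthogonal to $1$, $1/w$ and $w'/w$. Hence
\begin{equation}\label{eq:orth}
\int m\,\frac{w'-c_1-c_2w}{w}=0\qquad\text{for all constants }c_1,c_2 .
\end{equation}

If $I_1\cap I_2$ has empty interior, let $I_0=I$. Then $m\ge0$ almost everywhere on $I_0$, and $m\le0$ off $I_0$. Otherwise let $I_0=I_1\cup I_2$, which is an interval. Then $m\le0$ on $I_0$, and $m\ge0$ off $I_0$.

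On $\Omega$ the function $w$ is strictly monotone. Regarded as a function of $w$, the derivative $w'$ has second derivative $W/(w')^3\ne0$, so it is strictly convex or strictly concave. Choose $c_1,c_2$ so that $w'-c_1-c_2w$ vanishes at the two endpoints of $I_0$. This function has one strict sign inside $I_0$ and the opposite strict sign outside. The integrand in \eqref{eq:orth} then has constant sign, so $m=0$ almost everywhere. Therefore $\sum_if(y_i)=\sum_if(z_i)$ for all $f\in C^1(\Omega)$, which proves the claim.
\end{proof}

We next write \eqref{eq:D} on the latent scale. Fix $x_0,x_1,x_2$ and put $a_j=a(x_j)$. Express candidate ratios as $r_j=\rho(x_j)e^{\delta_j}$, and define
\[
s_j=s_j(s)=g^{-1}\{g(s+a_j)+\delta_j\},\qquad j=1,2 .
\]
For $u=G(s)/\pi_0$, equation \eqref{eq:shift} gives $r_jU_{x_j}(u)=G(s_j)/\pi_0$. If $s,s_1,s_2\in(\varphi(x_0)+h,\varphi(x_0)]$, a second application of \eqref{eq:shift} gives
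\begin{equation}\label{eq:Dlatent}
\pi_0\,D_{x_2}(u;r_1,r_2)=e^{\delta_1+g(s_2+a_1)}-e^{\delta_2+g(s_1+a_2)} .
\end{equation}
This vanishes if and only if
\begin{equation}\label{eq:E}
E(s;\delta):=\delta_1+g(s_2+a_1)-\delta_2-g(s_1+a_2)=0 .
\end{equation}
As a function of $s$, $E$ is defined and analytic wherever $g(s+a_j)+\delta_j<g(\infty)$ for both $j$. This set is an interval unbounded below, and $s_j\to-\infty$ as $s\to-\infty$.

\begin{lemma}\label{lem:local}
Let $0,a_1,a_2$ be distinct, and let $\Omega$ be as in Lemma~\ref{lem:three}. Suppose that for all $s$ in some open interval, \eqref{eq:E} holds and the points $s$, $s+a_1$, $s+a_2$, $s_1$, $s_2$, $s_1+a_2$, $s_2+a_1$ lie in $\Omega$. Then $\delta_1=\delta_2=0$.

Consequently, if $G$ is non-oscillating and not Richards, and $0,a_1,a_2$ are distinct, then \eqref{eq:E} on any open interval implies $\delta_1=\delta_2=0$.
\end{lemma}

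\begin{proof}
Consider the triples
\[
y=(s_2+a_1,\ s_1,\ s+a_2),\qquad z=(s_2,\ s_1+a_2,\ s+a_1).
\]
Their sums are equal. Substituting $\delta_j=g(s_j)-g(s+a_j)$ in \eqref{eq:E} gives $\sum_ig(y_i)=\sum_ig(z_i)$. Differentiating \eqref{eq:E} in $s$, with $s_j'=g'(s+a_j)/g'(s_j)$, gives
\[
\frac{g'(s_2+a_1)\,g'(s+a_2)}{g'(s_2)}=\frac{g'(s_1+a_2)\,g'(s+a_1)}{g'(s_1)} .
\]
This says that $\sum_i\log g'(y_i)=\sum_i\log g'(z_i)$. By Lemma~\ref{lem:three}, the triples agree up to order.

Since $a_1\ne a_2$, the point $s+a_2$ equals either $s_2$ or $s_1+a_2$. In the first case $\delta_2=0$. The remaining points then give $s_1\in\{s_1+a_2,s+a_1\}$, so $s_1=s+a_1$ and $\delta_1=0$.

If $\delta\ne0$, the second case must therefore hold throughout the interval, that is, $s_1=s$. Then $g(s)=g(s+a_1)+\delta_1$ on the interval, so $w(s)=w(s+a_1)$. This contradicts the strict monotonicity of $w$ on $\Omega$.

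For the last statement, extend \eqref{eq:E} by analyticity to all sufficiently negative $s$, and take $\Omega=(-\infty,s_0)$.
\end{proof}

\begin{lemma}\label{lem:propagate}
Let $a_1\ne0$ and $\delta_1=0$, and let $a_2$ be arbitrary. If \eqref{eq:E} holds on an open interval, then $\delta_2=0$.
\end{lemma}

\begin{proof}
Put $y=s+a_2$ and $S(y)=g^{-1}\{g(y)+\delta_2\}$. Equation \eqref{eq:E} becomes
\[
g\{S(y)+a_1\}=\delta_2+g(y+a_1),
\]
and by analyticity it holds whenever $g(y)+\delta_2<g(\infty)$.

If $\delta_2<0$, let $y\to\infty$. Then $S(y)$ tends to a finite point $b$ with $g(b)=g(\infty)+\delta_2$, and we obtain $g(b+a_1)=g(b)$. If $\delta_2>0$, let $y$ increase to the point $b$ with $g(b)+\delta_2=g(\infty)$. Then $S(y)\to\infty$, and again $g(b+a_1)=g(b)$. Both conclusions contradict $a_1\ne0$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $E_j(s)=\partial E(s;\delta)/\partial\delta_j$ at $\delta=0$. If $a_1\ne0$, then $E_2$ does not vanish identically on any open interval. If $0,a_1,a_2$ are distinct and $G$ is non-oscillating and not Richards, then $E_1$ and $E_2$ are linearly independent on every open interval.
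\end{lemma}

\begin{proof}
At $\delta=0$ we have $\partial s_j/\partial\delta_j=w(s+a_j)$. With $y=s+a_1+a_2$, it follows that
\[
E_1=1-\frac{w(y-a_2)}{w(y)},\qquad E_2=\frac{w(y-a_1)}{w(y)}-1 .
\]
The first claim holds because $w$ is analytic and not periodic.

A relation $c_1E_1+c_2E_2=0$ on an interval extends to $\RR$. Multiply it by $w(y)$ and also differentiate the result. With $Q=(w,w')$, this gives
\[
c_1\{Q(y)-Q(y-a_2)\}=c_2\{Q(y)-Q(y-a_1)\}.
\]
For sufficiently negative $y$, the points $Q(y)$, $Q(y-a_1)$ and $Q(y-a_2)$ are distinct and lie on the graph of a strictly convex or strictly concave function. They are not collinear, so $c_1=c_2=0$.
\end{proof}

\subsection{Identification}\label{app:id}

Consider an equivalent model and put $\delta(x)=\log\{\tilde\pi(x)/\pi(x)\}$. This function is bounded, because $\varphi$ and $\tilde\varphi$ are bounded. The equivalent model has the same curves $U_x$ and satisfies \eqref{eq:identity} with its own ratios. Hence, for any $x_0,x_1,x_2$,
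\begin{equation}\label{eq:rival}
\text{\eqref{eq:E} holds with }\delta_j=\delta(x_j)-\delta(x_0)\text{ whenever }s,s_1,s_2\in(\varphi(x_0)+h,\varphi(x_0)].
\end{equation}
Under \ref{a:atom}, this includes all sufficiently negative $s$.

\begin{proof}[Proof of Theorem~\ref{thm:id}]
\emph{Part (iii).} Call the two points $x_0$ and $x_1$, and let $x_2$ be arbitrary. By \eqref{eq:rival} and Lemma~\ref{lem:propagate}, $\delta(x_2)=\delta(x_0)$.

\emph{Sufficiency in (ii).} Choose three points with distinct index values. By \eqref{eq:rival} and Lemma~\ref{lem:local}, $\delta$ takes the same value at all three. Now apply (iii).

\emph{Sufficiency in (i).} Since $\varphi$ and $\delta$ are bounded, there is a sequence of points with distinct index values along which both converge. By Lemma~\ref{lem:richards} and analyticity, there is an open interval $\Omega\subset(-\infty,\inf\varphi)$ on which $w'W\ne0$. Fix a nondegenerate compact subinterval of $\Omega$.

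Take $x_0,x_1,x_2$ far enough along the sequence. Then $a_1,a_2,\delta_1,\delta_2$ are so small that, for $s$ in the subinterval, all the points listed in Lemma~\ref{lem:local} lie in $\Omega$. By \eqref{eq:rival} and that lemma, $\delta(x_1)=\delta(x_0)$. Now apply (iii).

\emph{Necessity.} Let $G$ be given by \eqref{eq:richards}, and put
\[
k(x)=\frac{1-\{\pi(x)/c\}^\nu}{\nu},
\]
read as $-\log\{\pi(x)/c\}$ when $\nu=0$. Direct substitution gives
\[
\frac{F_x(t)^{-\nu}-1}{\nu}=\{e^{-H(t)/\sigma}-1\}\,k(x),
\]
where the left side is read as $-\log F_x(t)$ when $\nu=0$.

Fix $\gamma\in(0,1)$ and keep the same link. Define $\tilde\varphi$ by $\tilde k=\gamma k$, and define $\tilde H$ by $e^{-\tilde H/\sigma}-1=(e^{-H/\sigma}-1)/\gamma$. This is a delay model with the same $F_x$. It has
\[
(\tilde\pi/c)^\nu=1-\gamma+\gamma(\pi/c)^\nu\quad\text{if }\nu>0,\qquad \tilde\pi/c=(\pi/c)^\gamma\quad\text{if }\nu=0 .
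\]
In either case $\tilde\pi/\pi$ is not constant, because $\pi$ is not constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:atom}]
Now $\delta$ is continuous. Fix $x^*\in\cX$, and choose an open interval $\Omega$ on which $w'W\ne0$ and whose closure is a compact subset of $(\varphi(x^*)+h,\varphi(x^*))$. For $x_0,x_1,x_2$ in a small enough open neighborhood of $x^*$, the quantities $a_j$ and $\delta_j$ are small. By \eqref{eq:rival} and Lemma~\ref{lem:local}, $\delta$ takes the same value at any three points of this neighborhood that have distinct index values.

Since $\varphi$ takes at least three values on the neighborhood, $\delta$ is constant there. A locally constant function on a connected space is constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mph}]
Write $\lambda=e^s$, $\ell(\lambda)=1-\EE e^{-\lambda V}$ and $m_k=\EE V^k$. Then $w=\ell/(\lambda\ell')$. If $m_2<\infty$, this gives
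\[
w=1+w_1\lambda+o(\lambda),\qquad w_1=m_2/(2m_1)>0 .
\]
A Richards link has $w=c_1+c_2\lambda^{1/\sigma}$, so it must have $w=1+w_1\lambda$. Integration gives $\ell=c\,w_1\lambda/(1+w_1\lambda)$, which says that $V$ given $V>0$ is exponential. Conversely, that law produces a Richards link with $\nu=1$.

It remains to show that $G$ is non-oscillating when all moments are finite. In that case $w$ is a $C^\infty$ function of $\lambda\in[0,\infty)$, with Taylor series $1+\sum_{k\ge1}w_k\lambda^k$ at $0$. Suppose that $w_k\neq0$ for some $k\ge2$, and take the smallest such $k$. Since $d/ds=\lambda\,d/d\lambda$,
\[
w'=w_1\lambda+O(\lambda^2),\qquad W=k(k-1)^2w_1w_k\lambda^{k+1}+O(\lambda^{k+2}).
\]
So $w'W$ has no zero near $s=-\infty$.

If there is no such $k$, then $\ell$ and $\lambda\ell'(1+w_1\lambda)$ have the same Taylor series. Comparing coefficients gives $m_k=k!\,m_1w_1^{k-1}$ for all $k\ge1$. The finite measure $v\,\PP(V\in dv)$ then has the moments of a multiple of a gamma law with shape $2$, and these moments determine it. Thus $V$ given $V>0$ is exponential and $w'W\equiv0$. Theorem~\ref{thm:id} completes the proof.
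\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:level}]
We have $\tilde\pi=c\pi$, and by exchanging the models we may take $c\le1$. Choose $x_1$ with $a(x_1)\ne0$. Then $\tilde a(x_1)\ne0$ as well. The maps
\[
\Theta(p)=G\{G^{-1}(p)+a(x_1)\},\qquad \tilde\Theta(p)=\tilde G\{\tilde G^{-1}(p)+\tilde a(x_1)\}
\]
are analytic on $(0,1)$ and have no fixed point there. By \eqref{eq:shift}, $\tilde\Theta(cp)=c\,\Theta(p)$ for $p\le\pi_0$, and hence for all $p\in(0,1)$. If $c<1$, letting $p\to1$ gives $\tilde\Theta(c)=c$, which is impossible.
\end{proof}

\subsection{Estimation}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Put $\varepsilon=\sup_x\|\hat F_x-F_x\|_\infty$ and $\rho_j=\rho(x_j)$. Since $\hat\rho$ and $\rho$ are bounded by $K$, we may assume that $\varepsilon$ is small. By \eqref{eq:shift}, $U_x$ and $\rho(x)$ depend on $x$ only through $a=a(x)$, and they are smooth in $(u,a)$. Let $\mathcal A$ be the compact set of values $|a|\le2\sup|\varphi|$ for which they satisfy the inequalities in \ref{a:window}.

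\emph{Step 1: the error in the criterion.} For $u\in[u_*+\eta/2,1-\eta/2]$, the quantile $\hat F_{x_0}^{-1}(u)$ lies between $F_{x_0}^{-1}(u-\varepsilon)$ and $F_{x_0}^{-1}(u+\varepsilon)$. Therefore
\[
U_x(u-\varepsilon)-\varepsilon\le\hat U_x(u)\le U_x(u+\varepsilon)+\varepsilon .
\]
The curves $U_x$ are Lipschitz on $[u_*+\eta/4,1]$, uniformly over $\mathcal A$. It follows that $|\hat U_x(u)-U_x(u)|\le C\varepsilon$ for these $u$. By \ref{a:window} and \eqref{eq:D},
\begin{equation}\label{eq:unif}
|\hat D_x(u;r,r')-D_x(u;r,r')|\le C\varepsilon
\end{equation}
for all $x$, all $u\in\cI$ and all $r,r'\in[1/K,K]$.

\emph{Step 2: growth of the criterion.} The map $(r,r')\mapsto D_{x_2}(\cdot\,;r,r')\in L^2(\cI)$ is continuously differentiable. By Lemma~\ref{lem:local}, it vanishes only at $(\rho_1,\rho_2)$. By \eqref{eq:Dlatent}, its partial derivatives at that point are $G(s+a_1+a_2)E_j(s)/(\pi_0\rho_j)$, and these are linearly independent by Lemma~\ref{lem:rank}. Compactness gives a constant $c>0$ such that
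\begin{equation}\label{eq:grow1}
\|D_{x_2}(\cdot\,;r,r')\|\ge c\,(|r-\rho_1|+|r'-\rho_2|)\qquad\text{on }[1/K,K]^2 .
\end{equation}

Similarly, $D_x(\cdot\,;\rho_1,r')/\{r'-\rho(x)\}$ extends to a continuous $L^2(\cI)$-valued function of $(a,r')\in\mathcal A\times[1/K,K]$. This function is nonzero when $r'\ne\rho(x)$ by Lemma~\ref{lem:propagate}, and when $r'=\rho(x)$ by the first part of Lemma~\ref{lem:rank}. Hence
\begin{equation}\label{eq:grow2}
\|D_x(\cdot\,;\rho_1,r')\|\ge c\,|r'-\rho(x)|\qquad\text{for all }x\text{ and all }r'\in[1/K,K].
\end{equation}
The proof of \eqref{eq:grow2} uses only \ref{a:smooth}, \ref{a:window} and $a_1\ne0$.

\emph{Step 3: conclusion.} By \eqref{eq:unif}, \eqref{eq:grow1} and the definition of the first step of the algorithm,
\[
c\,(|\hat\rho_1-\rho_1|+|\hat\rho_2-\rho_2|)\le\|\hat D_{x_2}(\cdot\,;\rho_1,\rho_2)\|+\zeta+C\varepsilon\le\zeta+2C\varepsilon .
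\]
The function $D_x$ is Lipschitz in $r$, uniformly in its other arguments. So the same reasoning, with \eqref{eq:grow2} in place of \eqref{eq:grow1}, gives
\[
c\,|\hat\rho(x)-\rho(x)|\le\zeta+C(\varepsilon+|\hat\rho_1-\rho_1|).
\]
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inference}]
(i) The Dvoretzky--Kiefer--Wolfowitz inequality \citep{massart1990} states that the empirical distribution function of $m$ independent observations is within $\varepsilon$ of the truth, uniformly, with probability at least $1-2e^{-2m\varepsilon^2}$. Apply it in each stratum, conditionally on the $X_i$. With probability at least $1-\beta$, we have $\|\hat F_x-F_x\|_\infty\le\varepsilon_x$ for all $x$, and then $\rho\in\mathcal C$.

On this event, any model defining a point $\tilde\rho\in\mathcal C$ has $\max_x\|\tilde F_x-F_x\|_\infty\le2\max_x\varepsilon_x$. If this quantity is not small, the diameter bound is trivial. If it is small, Step 1 above shows that \eqref{eq:identity} for that model applies to every $u\in\cI$. Thus $\tilde\rho$ is an exact output of the first two steps of Algorithm~\ref{alg} with input $\tilde F_x$. Theorem~\ref{thm:stable} with $\zeta=0$ gives the bound.

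(ii) The estimator depends only on ranks, so we may replace $T_i$ by $S_i=F_{x_0}(T_i)$. In stratum $x$, the variable $S_i$ has distribution function $U_x$ on $(u_*,1]$. Let $p_x$ be the probability of stratum $x$ among the records, and define
\[
\mathbb B_x(u)=\frac1{p_x\sqrt n}\sum_{i=1}^n1\{X_i=x\}\big[1\{S_i\le u\}-U_x(u)\big],\qquad
\mathbb G_x=\mathbb B_x-U_x'\,\mathbb B_{x_0}.
\]
By Donsker's theorem, these processes converge jointly on compact subsets of $(u_*,1)$ to Gaussian processes with continuous paths. The delta method for quantile processes \citep[Lemma 21.4]{vaart1998}, together with asymptotic equicontinuity, gives $\sqrt n(\hat U_x-U_x)=\mathbb G_x+o_p(1)$ uniformly on such sets.

Expanding \eqref{eq:D}, we obtain $\sqrt n(\hat D_x-D_x)=\mathbb Z_x+o_p(1)$ uniformly on $\cI\times[1/K,K]^2$, where
\begin{align*}
\mathbb Z_x(u;r,r')={}&r\,\mathbb G_{x_1}\{r'U_x(u)\}+rr'\,U_{x_1}'\{r'U_x(u)\}\,\mathbb G_x(u)\\
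&-r'\,\mathbb G_x\{rU_{x_1}(u)\}-rr'\,U_x'\{rU_{x_1}(u)\}\,\mathbb G_{x_1}(u).
\end{align*}
This process is asymptotically equicontinuous.

Let $Z=\mathbb Z_{x_2}(\cdot\,;\rho_1,\rho_2)$, and let $\dot D:\RR^2\to L^2(\cI)$ be the injective derivative from Step 2. For any random $v=O_p(1)$,
\[
\sqrt n\,\hat D_{x_2}\{\cdot\,;(\rho_1,\rho_2)+v/\sqrt n\}=Z+\dot Dv+o_p(1)\qquad\text{in }L^2(\cI).
\]
By Step 3, $\hat v=\sqrt n(\hat\rho_1-\rho_1,\hat\rho_2-\rho_2)$ is $O_p(1)$. So is $v^*=-(\dot D^*\dot D)^{-1}\dot D^*Z$, and by \ref{a:window} it corresponds to a feasible point with probability tending to one. Hence $\|Z+\dot D\hat v\|\le\|Z+\dot Dv^*\|+o_p(1)$. On the other hand,
\[
\|Z+\dot D\hat v\|^2=\|Z+\dot Dv^*\|^2+\|\dot D(\hat v-v^*)\|^2 .
\]
It follows that $\hat v=v^*+o_p(1)$.

Let $d_x$ and $e_x$ be the partial derivatives of $D_x$ in $r$ and $r'$ at $(\rho_1,\rho(x))$. By Lemma~\ref{lem:rank}, $e_x\ne0$. The same argument applied to the second step of the algorithm gives
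\[
\sqrt n\{\hat\rho(x)-\rho(x)\}=-\frac{\big\langle e_x,\ \mathbb Z_x(\cdot\,;\rho_1,\rho(x))+d_x\,v_1^*\big\rangle}{\|e_x\|^2}+o_p(1).
\]
The leading term is a bounded linear functional of the processes $\mathbb B_x$. It is therefore a normalized sum of independent, identically distributed, bounded and centered variables, which proves (ii).

(iii) By the last display, $\hat\rho$ is jointly asymptotically normal with the sample frequencies of $(X,A)$ and with $\hat\pi_B$. The estimate $\hat\pi$ is a smooth function of these finitely many statistics. So is the estimating function for $\theta$, after division by $n$. At the limiting values, that function equals
\[
\EE[\{A-q(X;\theta)/\pi(X)\}X\mid R=1]=\frac{\EE[\{A-q(X;\theta)\}X]}{\PP(R=1)} .
\]
It vanishes at $\theta_0$ and has a negative definite Jacobian in $\theta$. With probability tending to one, the sample version is the gradient of a strictly concave function, so it has at most one root. The implicit function theorem and the delta method complete the proof.
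\end{proof}

\end{document}
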